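\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Unimodular dissections of parallelepipeds]{Unimodular dissections of parallelepipeds and lengths of vectors in toric resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unimodular dissection of a lattice polytope is a cover by unimodular simplices that have disjoint interiors but need not meet face to face.
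We show that in every dimension $d\geq 5$ there are lattice parallelepipeds with no unimodular dissection.
These parallelepipeds cannot even be covered a constant number of times, almost everywhere, by unimodular simplices.
One of them is spanned in $\Z^5$ by $e_1,\ldots,e_4$ and $(16,15,23,10,31)$.
As an application of the method, for each $t<4/3$ we construct a simplicial cone that cannot be dissected into unimodular cones whose generators lie in $t$ times its fundamental parallelepiped.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the decomposition of lattice parallelepipeds into unimodular simplices.
A simplex is unimodular if its vertices form an affine basis of the lattice.
A \emph{unimodular cover} of a full-dimensional lattice polytope $P$ is a set of unimodular simplices whose union is $P$.
It is a \emph{dissection} if the simplices have pairwise disjoint interiors, and a \emph{triangulation} if any two of them meet along a common face.

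It is useful to allow weights.
A \emph{weighted cover} of $P$ assigns a real number $a_\sigma\geq 0$ to each unimodular simplex $\sigma\subseteq P$, in such a way that the \emph{multiplicity}
\begin{equation}\label{eq.mult}
\mu(x)=\sum_{\sigma\ni x}a_\sigma
\end{equation}
is at least $1$ at every $x\in P$.
A dissection gives a weighted cover with $\mu=1$ almost everywhere.
The same is true, after dividing by $k$, of a \emph{multiple tiling}, that is, a multiset of unimodular simplices in $P$ covering almost every point of $P$ exactly $k$ times, for some $k\geq 1$.

Each of these structures implies the integer decomposition property, which says that every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
Lattice parallelepipeds, and with them all lattice zonotopes, are among the simplest polytopes with this property.
Our main result shows that unimodular simplices need not tile them, even with weights and with no condition on how the simplices meet (see Section~\ref{sub.main}).
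The obstruction is visible at a single vertex, so it also bounds from below the lengths of the vectors needed to subdivide a simplicial cone (see Section~\ref{sub.application}).

\subsection{Related results in the literature}

Haase, Paffenholz, Piechnik and Santos ask in \cite{HPPS} whether all lattice parallelepipeds and zonotopes have unimodular triangulations.
Answering a question from \cite{Beck}, Codenotti and Santos proved that three-dimensional lattice parallelepipeds have unimodular covers \cite[Theorem~1.2]{CS}, and they ask whether this holds in every dimension \cite[Question~1.5]{CS}.

Dissections lie between the two notions, and an obstruction to triangulations need not apply to them.
For instance, Kantor and Sarkaria showed that the second dilate of a lattice tetrahedron may have no unimodular triangulation \cite{KS}, whereas $kP$ has a unimodular dissection for every lattice $3$-polytope $P$ and every $k\geq 2$ \cite[Corollary~4.2]{SZ}.

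For cones, Seb\H{o} showed that in dimension three there is always a unimodular triangulation using only the Hilbert basis \cite{Sebo}.
This fails in dimension four, by examples of Bouvier and Gonzalez-Sprinberg \cite{BGS} and of Firla and Ziegler \cite{FZ}.
In dimension six, Bruns and Gubeladze found a cone for which the Hilbert basis does not suffice even for a unimodular cover \cite{BG99}.
These examples concern the Hilbert basis, which in a simplicial cone is usually a proper subset of the nonzero lattice points of the closed fundamental parallelepiped.
Upper bounds on the lengths of the vectors that do suffice were given by Bruns and Gubeladze for covers \cite{BG02}, and by Bruns and von Thaden for triangulations \cite{BvT}.

\begin{remark}[Remark on the method]
We use two known ideas.
The first is that an element of the Hilbert basis is a generator of every unimodular subcone containing it.
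The second is that the unimodular simplices along a face of codimension two are governed by a chain of lattice points, as in the study of dilated empty tetrahedra in \cite{KS,SZ}.
We apply them to two complementary faces of one cone, and we choose the lattice so that the two regions they force share interior points.
\end{remark}

\subsection{Our main results on unimodular dissections}\label{sub.main}

After an affine change of coordinates, a $d$-dimensional lattice parallelepiped is the cube $[0,1]^d$, considered with respect to a lattice $\Lambda\supseteq\Z^d$.

\begin{theorem}\label{thm.main}
Let $d\geq 5$ and let
\[
\Lambda=\Z^d+\Z\cdot\tfrac{1}{31}(16,15,23,10,1,\ldots,1).
\]
Then every weighted cover of $[0,1]^d$ has multiplicity at least $2$ on a nonempty open set.
\end{theorem}

\begin{corollary}\label{cor.main}
In each dimension $d\geq 5$ there is a lattice parallelepiped that has neither a unimodular dissection nor a multiple tiling by unimodular simplices.
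\end{corollary}

Thus the question of \cite{HPPS} has a negative answer even if triangulations are replaced by these weaker notions.

\begin{example}
Let $d=5$ and $g=\frac1{31}(16,15,23,10,1)$.
The vectors $-e_1,\ldots,-e_4,g$ form a basis of $\Lambda$, in which $e_5$ has coordinates $(16,15,23,10,31)$.
Hence, up to translation, the polytope in Theorem~\ref{thm.main} is the parallelepiped spanned in $\Z^5$ by $e_1,\ldots,e_4$ and $(16,15,23,10,31)$.
It has $62$ lattice points.
Five-dimensional examples of every odd volume $q\geq 71$ are given in Section~\ref{sec.examples}.
\end{example}

We will deduce Theorem~\ref{thm.main} from a more general criterion for the orthant $C=\R_{\geq0}^d$.
For $t\geq 1$, a nonzero element of $\Lambda\cap[0,t]^d$ is called \emph{$t$-short}, and a \emph{$t$-cone} is a cone generated by a basis of $\Lambda$ consisting of $t$-short vectors.
Weighted covers of $C$ by $t$-cones and their multiplicities are defined as in \eqref{eq.mult}.
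A subscript $I$ denotes the projection to the coordinates in $I$ (see Section~\ref{sub.notation}).

\begin{theorem}\label{thm.technical}
Let $d\geq 3$, $t\geq 1$, $A=\{1,2\}$ and $B=\{3,\ldots,d\}$.
Let $\Lambda\supseteq\Z^d$ be a lattice, and suppose that $u,v,w\in\Lambda$ lie in the interior of $C$ and satisfy the following conditions.
\begin{enumerate}
\item\label{c.pair} The vectors $u_A$ and $v_A$ are irreducible and form a basis of $\Lambda_A$, and $u_A+v_A$ has a coordinate greater than $t$.
\item\label{c.irr} The vector $w_B$ is irreducible.
\item\label{c.lift} For every $t$-short vector $x$, the equalities $x_A=u_A$, $x_A=v_A$ and $x_B=w_B$ imply $x=u$, $x=v$ and $x=w$, respectively.
\item\label{c.sign} For some $\alpha,\beta>0$, the coordinates of $\alpha u+\beta v-w$ are positive on $A$ and negative on $B$.
\end{enumerate}
Then there is a nonempty open subset of $C$ on which every weighted cover of $C$ by $t$-cones has multiplicity at least $2$.
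\end{theorem}

\subsection{Application: Lengths of vectors in toric resolutions}\label{sub.application}

Every rational cone has a unimodular triangulation if long enough vectors are allowed.
Our next result shows that the fundamental parallelepiped must in general be enlarged by a definite factor, already for dissections.

\begin{theorem}\label{thm.length}
Let $1\leq t<4/3$.
There are a prime $q$, a dimension $d$ and integers $c_1,\ldots,c_d$ prime to $q$ with the following property.
For the lattice $\Lambda=\Z^d+\Z\cdot\frac1q(c_1,\ldots,c_d)$, every weighted cover of $C$ by $t$-cones has multiplicity at least $2$ on a nonempty open set.
In particular, every dissection of $C$ into unimodular cones uses a generator outside $[0,t]^d$.
\end{theorem}

\begin{corollary}\label{cor.resolution}
Let $1\leq t<4/3$.
There is an isolated cyclic quotient singularity $X=\mathbb{C}^d/(\Z/q\Z)$, with the group acting diagonally on the coordinates $z_1,\ldots,z_d$, such that every toric resolution of $X$ has an exceptional prime divisor $E$ with $\ord_E(z_i^q)>tq$ for some $i$.
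\end{corollary}

We do not decide whether all parallelepipeds have unimodular covers, and we give no examples of dimension less than five.
We also do not know whether $4/3$ is optimal.

\subsection{Organization of the article}
Section~\ref{sec.overlaps} contains the proof of Theorem~\ref{thm.technical}.
Section~\ref{sec.examples} gives explicit lattices to which it applies, and with them Theorem~\ref{thm.main}.
Section~\ref{sec.length} is devoted to Theorem~\ref{thm.length} and its corollary.

\subsection{Notation and conventions}\label{sub.notation}

We fix a lattice $\Lambda\subseteq\R^d$ containing $\Z^d$, and we write $e_1,\ldots,e_d$ for the standard basis of $\Z^d$.
For a nonempty proper subset $I$ of $\{1,\ldots,d\}$, the image of a vector $x$ or of a set $S$ under the projection $\R^d\to\R^I$ is written $x_I$ or $S_I$.
Since $\Z^d$ has finite index in $\Lambda$, the group $\Lambda_I$ is a lattice in $\R^I$.
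We let
\[
F_I=\{x\in C \mid x_I=0\},
\]
a face of $C$ of codimension $|I|$.
A nonzero element of $\Lambda_I\cap C_I$ is \emph{irreducible} if it is not the sum of two nonzero elements of $\Lambda_I\cap C_I$.

A cone is unimodular if it is generated by a basis of the lattice under consideration, and by its \emph{generators} we always mean that basis.
The fractional part of a real number $s$ is $\{s\}$.
The letters $A$ and $B$ always stand for $\{1,2\}$ and $\{3,\ldots,d\}$.

\section{Overlaps of unimodular cones}\label{sec.overlaps}

Our goal in this section is Theorem~\ref{thm.technical}.
We fix $t\geq1$ throughout.

\subsection{The multiplicity functions $\mu_{\mathcal S}$}

There are only finitely many $t$-short vectors, and hence only finitely many $t$-cones.

\begin{definition}
Given a weighted cover $(a_\sigma)$ of $C$ by $t$-cones and a set $\mathcal S$ of $t$-cones, we define
\[
\mu_{\mathcal S}(x)=\sum_{\sigma\in\mathcal S,\ x\in\sigma}a_\sigma .
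\]
\end{definition}

\begin{remark}\label{rem.closed}
The set where $\mu_{\mathcal S}\geq1$ is a finite union of intersections of $t$-cones, so it is closed.
The same holds for weighted families of simplices.
This is why a multiple tiling, which is defined by a condition almost everywhere, gives a weighted cover.
\end{remark}

\begin{lemma}\label{lem.irreducible}
Let $\tau\subseteq C_I$ be a unimodular cone for $\Lambda_I$.
Every irreducible vector in $\tau$ is a generator of $\tau$.
\end{lemma}

\begin{proof}
A lattice point of $\tau$ is a combination of the generators with nonnegative integer coefficients.
If it is irreducible, these coefficients add up to $1$.
\end{proof}

\subsection{Reduction from the parallelepiped to the cone at a vertex}

\begin{proposition}\label{prop.reduction}
Suppose that every weighted cover of $C$ by $1$-cones has multiplicity at least $2$ on a nonempty open set.
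Then the same holds for every weighted cover of $[0,1]^d$.
\end{proposition}

\begin{proof}
Consider a weighted cover of $[0,1]^d$ with multiplicity $\mu$.
The origin is a vertex of the cube, so it is a vertex of each simplex in the cube that contains it.
The cone over such a unimodular simplex is a $1$-cone, and it agrees with the simplex near the origin.
Give this cone the weight of the simplex, and let $\mu'$ be the resulting multiplicity on $C$.

The finitely many remaining simplices avoid a neighborhood of the origin, so $\mu=\mu'$ near the origin.
Since $\mu'$ is invariant under positive scalings, it is at least $1$ on all of $C$.
By hypothesis $\mu'\geq2$ on a nonempty open set.
After scaling, we find such a set in the region where $\mu=\mu'$.
\end{proof}

\subsection{Unimodular cones along one face}

\begin{definition}
A point $f\in F_I$ is \emph{general} if it lies in no proper subspace of the linear span of $F_I$ that is spanned by $t$-short vectors.
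Here the zero subspace is included.
\end{definition}

Only finitely many subspaces are excluded, so the general points are dense in $F_I$.

\begin{lemma}\label{lem.star}
Let $f\in F_I$ be general.
\begin{enumerate}
\item[(i)] If a $t$-cone $\sigma$ contains $f$, then exactly $d-|I|$ of its generators lie in $F_I$, and $f$ is a combination of them with positive coefficients.
The projections of the other generators form a basis of $\Lambda_I$, and they generate $\sigma_I$.
\item[(ii)] For any weighted cover of $C$ by $t$-cones and any $y\in C_I$, the cones $\sigma$ with $f\in\sigma$ and $y\in\sigma_I$ have total weight at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f$ as a nonnegative combination of the generators of $\sigma$.
These generators lie in $C$ and $f_I=0$, so those with positive coefficient lie in $F_I$.
As $f$ is general, they span the linear span of $F_I$.
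Hence there are $d-|I|$ of them, and by linear independence no other generator lies in $F_I$.
The projections of the remaining $|I|$ generators generate the lattice $\Lambda_I$ of rank $|I|$, so they form a basis.

(ii) Let $\tilde y\in C$ be the extension of $y$ by zeros.
The $t$-cones are closed and finite in number.
Therefore, for small $\epsilon>0$, every $t$-cone $\sigma$ containing $f+\epsilon\tilde y$ contains $f$.
Such a cone also satisfies $y\in\sigma_I$, and these cones have total weight $\mu(f+\epsilon\tilde y)\geq1$.
\end{proof}

\subsection{The region forced by one irreducible vector}

Let $\mathcal S_B$ be the set of $t$-cones having two generators in the two-dimensional face $F_B$.

\begin{proposition}\label{prop.one}
Let $w\in\Lambda$ be in the interior of $C$.
Suppose that $w_B$ is irreducible and that no $t$-short vector other than $w$ projects to $w_B$.
Then for each general $f\in F_B$, the point $f+w$ has an open neighborhood $U\subseteq C$ such that $\mu_{\mathcal S_B}\geq1$ on $U$, for every weighted cover of $C$ by $t$-cones.
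\end{proposition}

\begin{proof}
Let $\sigma$ be a $t$-cone containing $f$.
By Lemma~\ref{lem.star}(i), we have $\sigma\in\mathcal S_B$, and $\sigma_B$ is unimodular.
We claim that $f+w$ has a neighborhood $U_\sigma$ such that
\begin{equation}\label{eq.implication}
x\in U_\sigma\ \text{ and }\ x_B\in\sigma_B\quad\Longrightarrow\quad x\in\sigma.
\end{equation}

If $w_B\notin\sigma_B$, we take $U_\sigma=\{x\mid x_B\notin\sigma_B\}$.

If $w_B\in\sigma_B$, then $w_B$ is a generator of $\sigma_B$ by Lemma~\ref{lem.irreducible}.
It is thus the projection of a generator of $\sigma$, and by hypothesis this generator is $w$.
Expand a point $x$ in the basis given by the generators of $\sigma$.
For $x=f+w$, the coefficients of the two generators in $F_B$ are positive, by Lemma~\ref{lem.star}(i).
Let $U_\sigma$ be the open set where these two coefficients are positive.
The other coefficients of $x$ are the coefficients of $x_B$ with respect to the generators of $\sigma_B$, so they are nonnegative when $x_B\in\sigma_B$.
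This proves \eqref{eq.implication}.

Let $U$ be the intersection of the interior of $C$ with all the sets $U_\sigma$.
Given $x\in U$, Lemma~\ref{lem.star}(ii) shows that the cones with $f\in\sigma$ and $x_B\in\sigma_B$ have total weight at least $1$.
They belong to $\mathcal S_B$, and they contain $x$ by \eqref{eq.implication}.
\end{proof}

\subsection{The region forced by two consecutive irreducible vectors}

Given $u,v\in\Lambda$, let $\mathcal S_A$ be the set of $t$-cones whose generators are $u$, $v$ and $d-2$ vectors in $F_A$.

\begin{proposition}\label{prop.two}
Let $u,v\in\Lambda\cap C$ satisfy condition \eqref{c.pair} of Theorem~\ref{thm.technical}.
Suppose that no $t$-short vector other than $u$ projects to $u_A$, and none other than $v$ projects to $v_A$.
Then for every weighted cover of $C$ by $t$-cones, we have $\mu_{\mathcal S_A}\geq1$ on
\[
R=\cone(u,v,e_3,\ldots,e_d).
\]
\end{proposition}

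\begin{proof}
Let $f\in F_A$ be general, and let $\sigma$ be a $t$-cone with $f\in\sigma$ and $u_A+v_A\in\sigma_A$.
By Lemma~\ref{lem.star}(i), the plane cone $\sigma_A$ is unimodular, and its two generators lie in $[0,t]^2$.

Consider the open sector $V=\R_{>0}u_A+\R_{>0}v_A$.
A point of $\Lambda_A\cap V$ is a combination of $u_A$ and $v_A$ with positive integer coefficients, so it has a coordinate greater than $t$.
Hence neither boundary ray of $\sigma_A$ meets $V$.
Since $V$ is connected and meets $\sigma_A$, it is contained in $\sigma_A$.
It follows that $u_A,v_A\in\sigma_A$, and by Lemma~\ref{lem.irreducible} they are the generators of $\sigma_A$.
By hypothesis, the corresponding generators of $\sigma$ are $u$ and $v$.
Therefore $\sigma\in\mathcal S_A$ and $\sigma\supseteq f+\cone(u,v)$.

By Lemma~\ref{lem.star}(ii), we obtain $\mu_{\mathcal S_A}\geq1$ on $f+\cone(u,v)$.
As $f$ runs over the general points of $F_A=\cone(e_3,\ldots,e_d)$, these sets fill a dense subset of $R$.
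We conclude by Remark~\ref{rem.closed}.
\end{proof}

\subsection{Combining the two regions: Proof of the criterion in Section~\ref{sub.main}}

\begin{proof}[Proof of Theorem~\ref{thm.technical}]
Let $z=\alpha u+\beta v-w$, and put $f_0=z_1e_1+z_2e_2$.
By condition \eqref{c.sign}, we have $f_0\in F_B$, and all the coefficients on the right side of
\[
f_0+w=\alpha u+\beta v+\sum_{i\in B}(-z_i)e_i
\]
are positive.
The vectors $u,v,e_3,\ldots,e_d$ are linearly independent, so $f_0+w$ lies in the interior of $R$.
Choose a general $f\in F_B$ close enough to $f_0$ that $f+w$ also lies in the interior of $R$, and let $U$ be its neighborhood from Proposition~\ref{prop.one}.

The vectors $u$ and $v$ are not in $F_B$, and $F_A\cap F_B=\{0\}$.
Thus a cone in $\mathcal S_A$ has no generator in $F_B$, and the sets $\mathcal S_A$ and $\mathcal S_B$ are disjoint.
On the nonempty open set $U\cap\operatorname{int}(R)$, Propositions~\ref{prop.one} and~\ref{prop.two} now give
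\[
\mu\geq\mu_{\mathcal S_A}+\mu_{\mathcal S_B}\geq2. \qedhere
\]
\end{proof}

\section{Examples}\label{sec.examples}

We now exhibit lattices satisfying the hypotheses of Theorem~\ref{thm.technical} for $t=1$.

\subsection{Cyclic lattices}

Let $q\geq3$, and let $c_1,\ldots,c_d$ be integers such that $c_1+c_2\equiv0\pmod q$ and both $c_1$ and $c_d$ are prime to $q$.
We put
\begin{equation}\label{eq.cyclic}
\Lambda=\Z^d+\Z\cdot\tfrac1q(c_1,\ldots,c_d),
\qquad
g_k=\bigl(\{kc_1/q\},\ldots,\{kc_d/q\}\bigr)\quad(k\in\Z/q\Z).
\end{equation}
Every element of $\Lambda\cap C$ is the sum of some $g_k$ and a vector in $\Z_{\geq0}^d$.

\begin{lemma}\label{lem.cyclic}
For the lattice in \eqref{eq.cyclic}, the following statements hold.
\begin{enumerate}
\item[(i)] For $0<i<q-1$, the vectors $\frac1q(i,q-i)$ and $\frac1q(i+1,q-i-1)$ are irreducible and form a basis of $\Lambda_A$.
\item[(ii)] Let $k\neq0$.
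If for each $l\notin\{0,k\}$ the vector $g_l$ exceeds $g_k$ in some coordinate of $B$, then $(g_k)_B$ is irreducible.
\item[(iii)] Let $I$ be $A$ or $B$.
If all the coordinates of $g_k$ outside $I$ are greater than $t-1$, then no $t$-short vector other than $g_k$ projects to $(g_k)_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Lambda_A=\Z^2+\Z\cdot\frac1q(1,-1)$.
The sum of the two coordinates is an integer on this lattice, so the vectors of $\Lambda_A\cap C_A$ on which it equals $1$ are irreducible.
The two given vectors have determinant $-1/q$, and $\Lambda_A$ has covolume $1/q$.

(ii) Suppose that $(g_k)_B$ is a sum of two nonzero elements of $\Lambda_B\cap C_B$.
Each summand has all its coordinates less than $1$, so it is $(g_l)_B$ for some $l\notin\{0,k\}$.
But a summand cannot exceed $(g_k)_B$ in any coordinate.

(iii) Let $x\in\Lambda\cap C$ satisfy $x_I=(g_k)_I$.
Since $I$ contains an index $i$ with $c_i$ prime to $q$, we have $x\in g_k+\Z_{\geq0}^d$.
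If $x\neq g_k$, then $x$ exceeds $g_k$ by at least $1$ in a coordinate outside $I$, and that coordinate is greater than $t$.
\end{proof}

\subsection{The parallelepipeds in Theorem~\ref{thm.main}}

\begin{proof}[Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}]
Here $q=31$, and
\begin{align*}
31g_1&=(16,\ 15,\ \mathbf{23},\ 10,\ 1,\ldots,1),\\
31g_2&=(\phantom{0}1,\ 30,\ 15,\ \mathbf{20},\ 2,\ldots,2),\\
31g_3&=(17,\ 14,\ \phantom{0}7,\ \mathbf{30},\ 3,\ldots,3),\\
31g_4&=(\phantom{0}2,\ 29,\ \mathbf{30},\ \phantom{0}9,\ 4,\ldots,4),\\
31g_5&=(18,\ 13,\ 22,\ 19,\ 5,\ldots,5).
\end{align*}
We apply Theorem~\ref{thm.technical} with $t=1$, $u=g_1$, $v=g_3$ and $w=g_5$.

Condition \eqref{c.pair} follows from Lemma~\ref{lem.cyclic}(i) and the inequality $16+17>31$.
For $1\leq l\leq4$, the vector $g_l$ exceeds $g_5$ in the coordinate printed in bold, and for $6\leq l\leq30$ it does so in the last coordinate.
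Hence \eqref{c.irr} holds by Lemma~\ref{lem.cyclic}(ii).
All the coordinates of $u$, $v$ and $w$ are positive, which gives \eqref{c.lift} by Lemma~\ref{lem.cyclic}(iii).
Finally,
\[
31(6u+2v-7w)=(4,\ 27,\ -2,\ -13,\ -23,\ldots,-23),
\]
so \eqref{c.sign} holds with $\alpha=6/7$ and $\beta=2/7$.

Theorem~\ref{thm.main} now follows from Proposition~\ref{prop.reduction}.
The corollary follows because a dissection or a multiple tiling would give a weighted cover of multiplicity $1$ almost everywhere.
\end{proof}

\subsection{Example: An infinite family in dimension five}

\begin{example}
Let $q\geq71$ be odd and let $a=(q+1)/2$.
Let $b$ and $c$ be the largest integers less than $3q/4$ and $q/3$, respectively.
From $b\geq(3q-3)/4$ and $c\geq q/3-1$ we get
\[
\frac{17q}{23}<b<\frac{3q}{4},\qquad \frac{7q}{23}<c<\frac q3 .
\]
For the lattice $\Lambda=\Z^5+\Z\cdot\frac1q(a,q-a,b,c,1)$, these inequalities give
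\begin{align*}
qg_1&=(a,\ q-a,\ b,\ c,\ 1),\\
qg_2&=(1,\ q-1,\ 2b-q,\ 2c,\ 2),\\
qg_3&=(a+1,\ q-a-1,\ 3b-2q,\ 3c,\ 3),\\
qg_4&=(2,\ q-2,\ 4b-2q,\ 4c-q,\ 4),\\
qg_5&=(a+2,\ q-a-2,\ 5b-3q,\ 5c-q,\ 5).
\end{align*}
The vectors $g_1$ and $g_4$ exceed $g_5$ in the third coordinate, and $g_2$ and $g_3$ exceed it in the fourth.
Moreover $2a+1>q$, and
\[
q(6g_1+2g_3-7g_5)=(a-12,\ q-a+12,\ 17q-23b,\ 7q-23c,\ -23)
\]
is positive on $A$ and negative on $B$.
The preceding proof therefore applies.
We obtain a five-dimensional lattice parallelepiped of volume $q$ with no unimodular dissection and no multiple tiling.
\end{example}

\section{Lengths of vectors in toric resolutions}\label{sec.length}

We turn to Theorem~\ref{thm.length}.
For $t>1$, we secure condition \eqref{c.lift} by keeping the coordinates of $u$, $v$ and $w$ away from zero.
This works against the irreducibility of $w_B$.
We reconcile the two requirements by adding one coordinate for every character of $\Z/q\Z$ that takes suitable values on the three vectors.

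Fix an irrational number $\lambda\in(0,1)$.
For $r>0$, let
\[
\Omega(r)=\Bigl\{(\xi_1,\xi_2,\xi_3)\in\bigl(\tfrac13,\tfrac23\bigr)^3 \ \Big|\ \lambda\xi_1+(1-\lambda)\xi_2<r\xi_3\Bigr\}.
\]
For a large prime $q$, define
\[
i=\lfloor 2q/3\rfloor+\lfloor q^{1/3}\rfloor,\qquad
j=\lfloor 2q/3\rfloor+\lfloor q^{2/3}\rfloor,\qquad
r_q=i/j.
\]
Then $2q/3<i$, $i+1<j<q$, and $r_q$ tends to $1$ as $q$ grows.
Let $S_q$ be the set of $c\in\{1,\ldots,q-1\}$ such that
\[
\bigl(\{ci/q\},\ \{c(i+1)/q\},\ \{cj/q\}\bigr)\in\Omega(r_q).
\]

\begin{lemma}\label{lem.characters}
If the prime $q$ is large enough, then for each $l\in\Z/q\Z$ different from $0$ and $j$ there is $c\in S_q$ with $\{cl/q\}>\{cj/q\}$.
In particular, $S_q$ is not empty.
\end{lemma}

\begin{proof}
Suppose that the statement fails for an infinite sequence of primes $q$, and choose for each of them a residue $l=l(q)$ for which it fails.
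By a diagonal argument we may pass to a subsequence such that, for each $n\in\Z^4$, the congruence
\begin{equation}\label{eq.congruence}
n_1i+n_2(i+1)+n_3j+n_4l\equiv0\pmod q
\end{equation}
either holds for all large $q$ or fails for all large $q$.
The vectors $n$ of the first kind form a subgroup $N\subseteq\Z^4$.
Let $H\subseteq(\R/\Z)^4$ be its annihilator.
By Pontryagin duality, the characters that are trivial on $H$ are exactly those in $N$.

Consider the points
\[
p_c=\frac cq\,(i,\ i+1,\ j,\ l)\in(\R/\Z)^4,\qquad c\in\Z/q\Z.
\]
The average of the character $n$ over these points is $1$ if \eqref{eq.congruence} holds and $0$ otherwise.
By Weyl's criterion, the uniform measure on them converges weakly to the Haar measure of $H$.
In particular, an open set meeting $H$ contains some $p_c$ for all large $q$.
Since $r_q$ tends to $1$, we will reach a contradiction once we find a point of $H$ represented by real numbers $\xi_1,\ldots,\xi_4$ with
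\begin{equation}\label{eq.target}
(\xi_1,\xi_2,\xi_3)\in\Omega(1)\qquad\text{and}\qquad \xi_3<\xi_4<1 .
\end{equation}

We first show that an element $n\in N$ with $n_4=0$ is zero.
Multiplying \eqref{eq.congruence} by $3$, we see that $q$ divides an integer of the form
\[
3(n_1+n_2)q^{1/3}+3n_3q^{2/3}+O(1).
\]
This integer vanishes for large $q$, which forces $n_3=0$ and $n_1+n_2=0$.
Then \eqref{eq.congruence} reads $n_2\equiv0$, so $n=0$.
Consequently, either $N=0$, or there are $m\in\Z^3$ and an integer $s\geq1$ such that $H$ is given by
\[
s\xi_4\equiv m_1\xi_1+m_2\xi_2+m_3\xi_3\pmod 1.
\]

Suppose that $N=0$ or $s\geq2$.
Then the fiber of $H$ over any $(\xi_1,\xi_2,\xi_3)$ meets every open arc of length greater than $1/2$.
Taking $(\xi_1,\xi_2,\xi_3)=(\frac25,\frac25,\frac9{20})$ and the arc $(\frac9{20},1)$, we obtain \eqref{eq.target}.

Suppose now that $s=1$.
Since $l$ is different from $0$ and $j$, the vector $m$ is different from $0$ and $(0,0,1)$.
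Put $\nu=(-\lambda,\lambda-1,1)$ and $(\xi_1,\xi_2,\xi_3)=(\frac12,\frac12,\frac12)+\eta$.
For small $\eta\in\R^3$, this point lies in $\Omega(1)$ exactly when $\nu\cdot\eta>0$.
As $\lambda$ is irrational, $\nu$ is not proportional to a nonzero integer vector.
We can therefore choose a small $\eta$ with $\nu\cdot\eta>0$ and with the following additional property.
\begin{itemize}
\item[-] If $m_1+m_2+m_3$ is even, we require $m\cdot\eta<0$, and we take $\xi_4=1+m\cdot\eta$.
\item[-] If $m_1+m_2+m_3$ is odd, we require $m\cdot\eta>\eta_3$, and we take $\xi_4=\frac12+m\cdot\eta$.
\end{itemize}
In both cases we get a point of $H$ satisfying \eqref{eq.target}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.length}]
The quotient $(q-j)/q$ tends to $1/3$, and $t-1<1/3$.
We can thus fix a prime $q$ for which Lemma~\ref{lem.characters} holds and $(q-j)/q>t-1$.
Let $c_1=1$ and $c_2=-1$, and let $c_3,\ldots,c_d$ be the elements of $S_q$.
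With the notation of \eqref{eq.cyclic}, put
\[
u=g_i,\qquad v=g_{i+1},\qquad w=g_j .
\]
These vectors lie in the interior of $C$.
We check the conditions of Theorem~\ref{thm.technical}.

Condition \eqref{c.pair} follows from Lemma~\ref{lem.cyclic}(i), since the first coordinate of $u+v$ is $(2i+1)/q>4/3>t$.
Condition \eqref{c.irr} follows from Lemmas~\ref{lem.characters} and~\ref{lem.cyclic}(ii).
The coordinates of $u_B$ and $v_B$ are greater than $1/3$, and those of $w_A=\frac1q(j,q-j)$ are greater than $t-1$.
Hence \eqref{c.lift} follows from Lemma~\ref{lem.cyclic}(iii).

For \eqref{c.sign}, consider $z=\lambda u+(1-\lambda)v-r_qw$.
Its coordinates in $B$ are negative by the definition of $S_q$.
Its first two coordinates satisfy
\[
qz_1=1-\lambda>0,\qquad
qz_2>(q-i-1)-(q-j)>0 .
\]
So \eqref{c.sign} holds with $\alpha=\lambda/r_q$ and $\beta=(1-\lambda)/r_q$, and the theorem follows.
\end{proof}

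\begin{proof}[Proof of Corollary~\ref{cor.resolution}]
Take $\Lambda$ as in Theorem~\ref{thm.length}.
The affine toric variety $X$ of the cone $C$ with respect to $\Lambda$ is the quotient of $\mathbb{C}^d$ by $\Z/q\Z$ acting with weights $c_1,\ldots,c_d$.
The action is free away from the origin, so the singularity is isolated.

A toric resolution of $X$ is given by a fan with support $C$ whose maximal cones are unimodular \cite[Section~2.6]{Fulton}.
By Theorem~\ref{thm.length}, the primitive generator $g$ of some ray of this fan has its $i$-th coordinate greater than $t$, for some $i$.
This ray is not an edge of $C$, because each edge of $C$ contains one of the lattice vectors $e_1,\ldots,e_d$.
The corresponding prime divisor $E$ is therefore exceptional, and $\ord_E(z_i^q)$ is $q$ times the $i$-th coordinate of $g$.
\end{proof}

\begin{thebibliography}{HPPS21}

\bibitem[BHH+19]{Beck}
Matthias Beck, Christian Haase, Akihiro Higashitani, Johannes Hofscheier, Katharina Jochemko, Lukas Katth\"an, and Mateusz Micha{\l}ek.
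Smooth centrally symmetric polytopes in dimension 3 are IDP.
\emph{Ann. Comb.}, 23:255--262, 2019.

\bibitem[BGS95]{BGS}
Catherine Bouvier and G\'erard Gonzalez-Sprinberg.
Syst\`eme g\'en\'erateur minimal, diviseurs essentiels et $G$-d\'esingularisations de vari\'et\'es toriques.
\emph{Tohoku Math. J. (2)}, 47:125--149, 1995.

\bibitem[BG99]{BG99}
Winfried Bruns and Joseph Gubeladze.
Normality and covering properties of affine semigroups.
\emph{J. Reine Angew. Math.}, 510:161--178, 1999.

\bibitem[BG02]{BG02}
Winfried Bruns and Joseph Gubeladze.
Unimodular covers of multiples of polytopes.
\emph{Doc. Math.}, 7:463--480, 2002.

\bibitem[BvT17]{BvT}
Winfried Bruns and Michael von Thaden.
Unimodular triangulations of simplicial cones by short vectors.
\emph{J. Combin. Theory Ser. A}, 150:137--151, 2017.

\bibitem[CS19]{CS}
Giulia Codenotti and Francisco Santos.
Unimodular covers of 3-dimensional parallelepipeds and Cayley sums.
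arXiv:1907.12312, 2019.

\bibitem[FZ99]{FZ}
Robert T. Firla and G\"unter M. Ziegler.
Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones.
\emph{Discrete Comput. Geom.}, 21:205--216, 1999.

\bibitem[Ful93]{Fulton}
William Fulton.
\emph{Introduction to toric varieties}.
Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[HPPS21]{HPPS}
Christian Haase, Andreas Paffenholz, Lindsay C. Piechnik, and Francisco Santos.
Existence of unimodular triangulations --- positive results.
\emph{Mem. Amer. Math. Soc.}, 270(1321), 2021.

\bibitem[KS03]{KS}
Jean-Michel Kantor and Karanbir S. Sarkaria.
On primitive subdivisions of an elementary tetrahedron.
\emph{Pacific J. Math.}, 211:123--155, 2003.

\bibitem[SZ13]{SZ}
Francisco Santos and G\"unter M. Ziegler.
Unimodular triangulations of dilated 3-polytopes.
\emph{Trans. Moscow Math. Soc.}, 74:293--311, 2013.

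\bibitem[Seb90]{Sebo}
Andr\'as Seb\H{o}.
Hilbert bases, Carath\'eodory's theorem and combinatorial optimization.
In \emph{Integer Programming and Combinatorial Optimization}, pages 431--455. University of Waterloo Press, 1990.

\end{thebibliography}

\end{document}
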